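# Tight Kernel Bounds for Pathwidth and Treewidth Parameterized by Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** PATHWIDTH and TREEWIDTH admit polynomial kernels when parameterized by the size $\ell$ of a vertex cover, but the optimal size of these kernels has remained open. The best known kernels have $\mathcal O(\ell^3)$ vertices for PATHWIDTH and $\mathcal O(\ell^2)$ vertices for TREEWIDTH. The best known lower bound excludes only encodings with $\mathcal O(\ell^{2-\varepsilon})$ bits.

Our main result is that, unless NP $\subseteq$ coNP/poly, neither problem can be compressed to $\mathcal O(\ell^{3-\varepsilon})$ bits for any $\varepsilon>0$. In particular, neither has a kernel with linearly many vertices, and Jansen's kernel for TREEWIDTH is essentially optimal. A single cross-composition proves both lower bounds.

We also give a reduction rule that yields a matching kernel for PATHWIDTH, with $\mathcal O(\ell^2)$ vertices and $\mathcal O(\ell^3)$ bits. Hence the optimal exponent of the kernel size is exactly three for both problems. The rule also improves the kernels for PATHWIDTH with respect to the distance to components of bounded size, where it is again optimal, and the distance to a disjoint union of stars.

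## 1 Introduction

Kernelization asks how far an instance of a hard problem can be shrunk in polynomial time. A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded by a function of the parameter. If the output may be an instance of another problem, the algorithm is a *compression*. Once a polynomial kernel is known, the next question is the smallest possible degree of the polynomial. This paper answers that question for the problems of computing pathwidth and treewidth, parameterized by vertex cover.

With the target width as the parameter, neither problem has a polynomial kernel unless NP $\subseteq$ coNP/poly [2,9]. Bodlaender, Jansen, and Kratsch [3,5] therefore measured preprocessing against the distance of the input from a simple graph class $\mathcal F$. This leads to the following problem and its analogue for TREEWIDTH.

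> PATHWIDTH PARAMETERIZED BY A MODULATOR TO $\mathcal F$
> **Instance:** A graph $G$, an integer $k$, and a set $S\subseteq V(G)$ with $G-S\in\mathcal F$.
> **Parameter:** $\ell:=|S|$.
> **Question:** Is $\mathbf{pw}(G)\le k$?

The basic case is the class of edgeless graphs, where $S$ is a vertex cover. Here they obtained kernels with $\mathcal O(\ell^3)$ vertices for both problems. Jansen [12] improved the bound for TREEWIDTH to $\mathcal O(\ell^2)$ vertices, which can be encoded in $\mathcal O(\ell^3)$ bits. He also showed that, unless NP $\subseteq$ coNP/poly, $n$-vertex instances of either problem cannot be compressed to $\mathcal O(n^{2-\varepsilon})$ bits. The optimal exponent was thus known to lie between two and three for TREEWIDTH, and between two and four for PATHWIDTH. A kernel with $\mathcal O(\ell)$ vertices was consistent with these bounds.

Our main result closes the gap from below. Unless NP $\subseteq$ coNP/poly, neither problem has a compression of size $\mathcal O(\ell^{3-\varepsilon})$ (Section 5). The bound carries over to every class $\mathcal F$ that contains the edgeless graphs, and so also to the parameterization by a feedback vertex set. The graph induced by the cover holds only $\mathcal O(\ell^2)$ bits, so the proof must make essential use of nearly quadratically many vertices outside the cover, with nearly linear information in the neighborhood of each.

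On the positive side, we give a single reduction rule for PATHWIDTH (Section 3). It deletes components of $G-S$ and does not depend on $k$. It improves all three kernels of [3] (Section 4):

- for a vertex cover, from $\mathcal O(\ell^3)$ to $\mathcal O(\ell^2)$ vertices;
- for components with at most $c$ vertices, from $\mathcal O(c\ell^3+c^2\ell^2)$ to $\mathcal O(c^2\ell^2)$ vertices;
- for disjoint unions of stars, from $\mathcal O(\ell^4)$ to $\mathcal O(\ell^3)$ vertices.

The first two kernels match the lower bound.

Several ingredients come from earlier work. Matching pairs of modulator vertices to vertices outside the modulator is an idea used for path and cycle problems in [4] and for treewidth in [12]. Locating a neighborhood in a path decomposition by two of its vertices is the idea behind the simplicial vertex rule of [3]. Using two cliques to force a tree decomposition to behave like a path goes back to Arnborg et al. [1]. Our intermediate problem is a form of sequencing to minimize maximum cumulative cost [10, problem SS7].

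## 2 Preliminaries

Graphs are finite, simple, and undirected. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $N(W)$ for the set of vertices outside $W$ with a neighbor in $W$, and $[q]$ for $\{1,\dots,q\}$.

A *tree decomposition* of $G$ assigns a set of vertices, called a *bag*, to each node of a tree. The ends of every edge must share a bag, and the bags containing any given vertex must form a nonempty subtree. If the tree is a path, it is a *path decomposition*. The *width* is the largest bag size minus one. The minimum widths of the two kinds of decomposition are the treewidth $\mathbf{tw}(G)$ and the pathwidth $\mathbf{pw}(G)$.

We use two standard facts: every clique lies in some bag, and the bags meeting a connected vertex set form a subtree. Deciding whether $\mathbf{pw}(G)\le k$ is NP-complete [1]. We also need the characterization of pathwidth by vertex separation.

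**Lemma 1 ([13]).** *The pathwidth of a graph is the minimum, over all orderings of its vertices, of the maximum over all prefixes $Q$ of*
$$|Q|-|\{v: N[v]\subseteq Q\}|.$$

A *polynomial equivalence relation* is an equivalence relation on strings that is decidable in polynomial time and divides the strings of length at most $s$ into $s^{\mathcal O(1)}$ classes. Our lower bound uses the following form of cross-composition, which builds on [7,8,11].

**Lemma 2 ([6]).** *Let $\mathcal L$ be an NP-hard language with a polynomial equivalence relation, let $\mathcal Q$ be a parameterized problem, and let $d$ be a positive integer. Suppose a polynomial-time algorithm maps any $t$ equivalent strings of length at most $s$ to an instance of $\mathcal Q$ with parameter at most $t^{1/d+o(1)}s^{\mathcal O(1)}$. Suppose this instance is positive exactly when one of the strings belongs to $\mathcal L$. Then, unless NP $\subseteq$ coNP/poly, $\mathcal Q$ has no compression of size $\mathcal O(\ell^{d-\varepsilon})$ for any $\varepsilon>0$, where $\ell$ is the parameter.*

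## 3 Reduction Rules

Fix a graph $G$ and a set $S\subseteq V(G)$. A *key* is a subset of $S$ with at most two elements, possibly empty. A component $W$ of $G-S$ *sees* a key $P$ if $P\subseteq N(W)$.

### 3.1 Making room for components

A component can be inserted into a path decomposition at any bag that contains its neighborhood and has enough unused capacity. The next lemma shows that five components per key suffice to create such bags.

**Lemma 3.** *Let $\mathcal T$ be a set of components of $G-S$, all of pathwidth $p$. Suppose that each key seen by a member of $\mathcal T$ is assigned five members of $\mathcal T$ that see it, and that no member is assigned twice. If $G'$ is obtained from $G$ by deleting unassigned members of $\mathcal T$, then $\mathbf{pw}(G')=\mathbf{pw}(G)$.*

*Proof.* Clearly $\mathbf{pw}(G')\le\mathbf{pw}(G)$. For the converse, take a path decomposition of $G'$ with bags of size at most $w$.

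Consider a key $P$ seen by a member of $\mathcal T$. Each of its five components has at least $p+1$ vertices in some bag. Name the components $Z_1,\dots,Z_5$ so that the indices of these bags satisfy $b_1\le\dots\le b_5$. We bring the vertices of $P$ into bag $b_3$.

Let $v$ be the first vertex of $P$, if there is one. Suppose all bags containing $v$ lie to the right of $b_3$. The component $Z_1$ meets bag $b_1$ and a bag containing $v$. It therefore meets every bag from $b_3$ up to the first bag containing $v$. Add $v$ to those of these bags that lack it, and charge each addition to a vertex of $Z_1$ in the same bag. If the bags containing $v$ lie to the left of $b_3$, proceed symmetrically with $Z_5$. Treat a second vertex of $P$ in the same way, using $Z_2$ and $Z_4$.

Do this for all keys simultaneously, each time with reference to the original decomposition. Then remove all members of $\mathcal T$ from all bags. Each extension is contiguous with the original interval of its vertex, so we obtain a path decomposition of $G-\bigcup\mathcal T$.

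Different additions to a bag are charged to different components, and no component $Z_3$ is ever charged. Hence all bags still have size at most $w$. Moreover, every key seen by a member of $\mathcal T$ now lies in a bag of size at most $w-p-1$. Call this bag the *room* of the key.

Let $W\in\mathcal T$. We claim that some room contains $N(W)$. If $N(W)$ is empty, use the room of the empty key. Otherwise choose $v\in N(W)$ whose first bag is rightmost and $v'\in N(W)$ whose last bag is leftmost, possibly with $v=v'$. The component $W$ sees $\{v,v'\}$, and every bag containing both vertices contains all of $N(W)$.

Directly after this room, insert a sequence of copies of it, extended by the successive bags of an optimal path decomposition of $G[W]$. The new bags have size at most $w$. Doing so for every $W\in\mathcal T$ gives a path decomposition of $G$. □

### 3.2 Selecting components by a matching

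**Rule 1** *Fix an integer $p$. Form a bipartite graph with five copies of every key on one side, and the components of $G-S$ of pathwidth $p$ on the other. Join each component to all copies of the keys it sees. Compute a maximum matching, and delete the unmatched components of pathwidth $p$ from $G$.*

**Lemma 4.** *Rule 1 preserves the pathwidth.*

*Proof.* Let $\mathcal T$ consist of the unmatched components of pathwidth $p$ and all components reachable from them by alternating paths. Every key copy adjacent to a member of $\mathcal T$ is also reachable by an alternating path. It is matched, since the matching is maximum, and its partner belongs to $\mathcal T$. Thus the matching provides the assignment required by Lemma 3. The deleted components are unassigned members of $\mathcal T$. □

## 4 Polynomial kernelizations

Rule 1 runs in polynomial time whenever the pathwidths of the components can be computed efficiently. After it is applied, the number of components of pathwidth $p$ is at most five times the number of keys that they see.

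**Theorem 1.** PATHWIDTH PARAMETERIZED BY A MODULATOR TO $\mathcal F$ *has the following kernels.*

1. *If $\mathcal F$ is the class of edgeless graphs, a kernel with $\mathcal O(\ell^2)$ vertices and $\mathcal O(\ell^3)$ bits.*
2. *If $\mathcal F$ is the class of graphs whose components have at most $c$ vertices, for a fixed $c$, a kernel with $\mathcal O(c^2\ell^2)$ vertices and $\mathcal O(\ell^3)$ bits.*
3. *If $\mathcal F$ is the class of disjoint unions of stars, a kernel with $\mathcal O(\ell^3)$ vertices.*

*In each case the output is an induced subgraph of $G$ that contains $S$ and has the same pathwidth as $G$.*

*Proof.* Part 1 is the case $c=1$ of Part 2. Throughout, we may cap $k$ at the number of remaining vertices.

**(Part 2.)** The pathwidth of each component can be found in constant time. Apply Rule 1 for $p=0,\dots,c-1$. There are $\mathcal O(\ell^2)$ keys, so $\mathcal O(c\ell^2)$ components remain, with $\mathcal O(c^2\ell^2)$ vertices in total. The neighborhood of each vertex outside $S$ can be stored in $\ell+c$ bits, and $G[S]$ takes $\mathcal O(\ell^2)$ bits.

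**(Part 3.)** Apply Rule 1 for $p=0$ and $p=1$, leaving $\mathcal O(\ell^2)$ stars. Choose a center in each, and let $S'$ consist of $S$ and these centers. Each component of $G-S'$ is a single vertex whose neighbors are one center and some vertices of $S$. These components see $\mathcal O(\ell^2)$ keys contained in $S$, and at most $\ell+1$ further keys per center.

Applying Rule 1 with $S'$ in place of $S$ therefore leaves $\mathcal O(\ell^3)$ vertices. Deleting $S$ from the result still gives a disjoint union of stars. □

## 5 Lower bounds: Modulator to an Independent Set

We compose $q^3$ instances of PATHWIDTH into one graph with a vertex cover of size roughly $q$. The composition has two stages, connected by a scheduling problem.

A *reward system* $(Y,E)$ consists of a finite set $Y$ of *items* and a finite set $E$ of *rewards*. Each reward *requires* a subset of $Y$. A set $I\subseteq Y$ *collects* the rewards whose required items all lie in $I$. Let $r(I)$ be the number of these rewards, and define the *level* of $I$ by
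$$\operatorname{lev}(I):=|I|-r(I).$$
The *height* of the system is the minimum, over all orderings of $Y$, of the largest level of a prefix. The system is *$L$-balanced* if $|E|=|Y|$ and every subset of $Y$ has level at least $-L$.

By Lemma 1, the pathwidth of a graph is the height of the system whose items are the vertices and whose rewards require the closed neighborhoods.

The first stage stores a $q\times q$ table of graphs in a system with roughly $q$ items. Its threshold and its balance are only logarithmic in $q$.

**Lemma 5.** *Let $q\ge2$ be a power of two and let $0\le k_0<s$. Given graphs $\Gamma_{j,h}$ on the vertex set $[s]$, for $j,h\in[q]$, one can construct in polynomial time a $3s$-balanced reward system $(Y,E)$ and an integer $\kappa\geq 0$ such that:*

1. *The height is at most $\kappa$ if and only if $\mathbf{pw}(\Gamma_{j,h})\le k_0$ for some $j,h$.*
2. *$Y$ and $\kappa$ depend only on $q$, $s$, and $k_0$.*
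3. *$\kappa=\mathcal O(s\log q)$ and $\kappa+2<|Y|=\mathcal O(qs\log q)$.*

The construction uses two binary trees. The first forces some column $h$ to remain unfinished until all rows have been processed. The second makes the first row $j$ to be processed more expensive than all later rows. When that row meets that column, the only remaining freedom is an ordering of the vertices of $\Gamma_{j,h}$. The proof is in Appendix A.

The second stage combines many systems on a common item set. The items go into the vertex cover and the rewards stay outside it. Each system needs only $\mathcal O(\kappa+L+1)$ cover vertices of its own, which is why the small threshold and balance matter.

**Lemma 6.** *Let $(Y,E_1),\dots,(Y,E_q)$ be $L$-balanced reward systems, and let $\kappa\ge0$ satisfy $|Y|>\kappa+2$. One can construct in polynomial time a graph $G$, a vertex cover of $G$ of size $|Y|+\mathcal O(q(\kappa+L+1))$, and an integer $k$ such that:*

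1. *If some system has height at most $\kappa$, then $\mathbf{pw}(G)\le k$.*
2. *If $\mathbf{tw}(G)\le k$, then some system has height at most $\kappa$.*

The proof is in Appendix B. Together the two lemmas give the main result.

**Theorem 2.** *Let $\varepsilon>0$. Unless NP $\subseteq$ coNP/poly, neither* PATHWIDTH *nor* TREEWIDTH*, parameterized by the size $\ell$ of a given vertex cover, has a compression of size $\mathcal O(\ell^{3-\varepsilon})$.*

*Proof.* We apply Lemma 2 with PATHWIDTH as the NP-hard language and $d=3$. Call two instances equivalent if they have the same number $s$ of vertices and the same target $k_0$, where $0\le k_0<s$. All other strings form one further class. They are malformed or trivial, and their OR can be decided directly.

Given $t$ equivalent instances, duplicate some of them so that their number is $q^3$, where $q\ge2$ is a power of two and $q=\mathcal O(t^{1/3})$. Divide them into $q$ tables of size $q\times q$ and apply Lemma 5 to each table. This gives $q$ systems with the same items and the same threshold $\kappa$. Apply Lemma 6 to them with $L=3s$.

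Since $\mathbf{tw}(G)\le\mathbf{pw}(G)$, each of the statements $\mathbf{pw}(G)\le k$ and $\mathbf{tw}(G)\le k$ holds exactly when some input instance is positive. The vertex cover has size $\mathcal O(qs\log q)=t^{1/3+o(1)}s$. Lemma 2 now gives both lower bounds. □

A graph with $n'$ vertices and a vertex cover of size $\ell'$ can be encoded in $\mathcal O(n'(\ell'+1))$ bits. We therefore also obtain lower bounds on the number of vertices.

**Corollary 1.** *Let $\varepsilon>0$. Unless NP $\subseteq$ coNP/poly, neither problem has a kernel with $\mathcal O(\ell^{3/2-\varepsilon})$ vertices, nor a kernel with $\mathcal O(\ell^{2-\varepsilon})$ vertices whose output has a vertex cover of size $\mathcal O(\ell)$.*

The kernels of [3,5,12] and of Theorem 1 do not increase the parameter. Among such kernels, a quadratic number of vertices is thus essentially optimal for both problems.

## 6 Conclusions

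We determined how far polynomial-time preprocessing can shrink instances of PATHWIDTH and TREEWIDTH with a small vertex cover. For both problems $\mathcal O(\ell^3)$ bits suffice, and the exponent cannot be lowered unless NP $\subseteq$ coNP/poly. For PATHWIDTH, the same holds for modulators to components of any fixed size.

Two related exponents remain open. For PATHWIDTH with a modulator to stars, our kernel has $\mathcal O(\ell^3)$ vertices but may need $\mathcal O(\ell^4)$ bits. For TREEWIDTH with a feedback vertex set, the kernel of [5] has $\mathcal O(\ell^4)$ vertices. Theorem 2 gives a cubic lower bound on the number of bits in both cases, and it would be interesting to know whether this is attained.

## A Composing a table of graphs into a reward system

*Proof of Lemma 5.* Write $q=2^d$ and set
$$c:=3s,\qquad \beta:=2dc+3c+s,\qquad \kappa:=\beta+k_0,\qquad b:=\kappa+2-dc.$$
Take two complete binary trees with leaf set $[q]$, the *column tree* and the *row tree*. In each, a path from the root to a leaf has $d$ inner nodes.

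The items are as follows.

- Each column $h\in[q]$ has a set $B_h$ of $b$ items. It consists of a set $K_h$ of $2c$ *gate items*, a set $D_h=\{y_{h,v}:v\in[s]\}$ of *data items*, and a set $U_h$ of $dc+c+k_0+2$ further items.
- Each inner node of the row tree has $c$ *row items*, and each leaf has $c+s$ row items. Let $\Pi_j$ be the set of row items on the path from the root to leaf $j$. Thus $|\Pi_j|=dc+c+s$.

There are four kinds of rewards.

- Each column $h$ has $b-c$ rewards requiring $B_h$.
- Each inner node of the column tree has $c$ rewards requiring the sets $B_h$ of all leaves $h$ below it.
- Each row $j$ has a *test reward* for every $v\in[s]$. It requires $\Pi_j$, all gate items, and the items $y_{h,z}$ for all $h\in[q]$ and $z\in N_{\Gamma_{j,h}}[v]$.
- Each row $j$ has $2c$ *final rewards*. They require $\Pi_j$, all gate items, and all data items.

There are $qb+2qc+qs-c$ items and equally many rewards. Parts 2 and 3 of the lemma follow, using $|Y|\ge 2b>\kappa+2$.

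Write $\operatorname{lev}=\operatorname{lev}_C+\operatorname{lev}_R$. Here $\operatorname{lev}_C$ counts the items in the sets $B_h$ and the first two kinds of rewards, and $\operatorname{lev}_R$ counts the row items and the last two kinds of rewards.

For a set $I$ of items, call column $h$ *complete* if $B_h\subseteq I$, and call row $j$ *open* if $\Pi_j\subseteq I$. A node of the column tree is *full* if all leaves below it are complete. Let $m(I)$ be the number of full nodes without a full parent.

*Claim 1.* The value $\operatorname{lev}_C(I)$ equals $c\cdot m(I)$ plus the number of items of $I$ in incomplete columns. If $x\ge1$ columns are incomplete, then $m(I)\ge d-x+1$, with equality when $x=1$.

*Proof.* A full node with $\lambda$ leaves below it accounts for $\lambda b$ items and $\lambda(b-c)+(\lambda-1)c$ rewards. The difference is $c$, which proves the formula.

Now follow the path from the root to an incomplete column. At most $x-1$ of the $d$ subtrees hanging from this path contain an incomplete column. The root of each of the others is full and has no full parent. When $x=1$, these are all the nodes counted by $m(I)$. □

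*Claim 2.* We have $\operatorname{lev}_R(I)\ge-c$. If $I$ collects no final reward, then $\operatorname{lev}_R(I)\ge0$.

*Proof.* Only open rows yield test rewards or final rewards. Suppose $o\geq1$ rows are open, as otherwise the claim is clear. Their leaves contribute $o(c+s)$ items, while at most $os$ test rewards are collected. This proves the second statement.

The paths to the open rows contain at least $o-1$ inner nodes, and at most $2co$ final rewards are collected. Hence $\operatorname{lev}_R(I)\ge c(o-1)+oc-2co=-c$. □

By these claims the system is $c$-balanced. It remains to prove Part 1.

*Claim 3.* If $\mathbf{pw}(\Gamma_{j,h})\le k_0$ for some $j,h$, then the height is at most $\kappa$.

*Proof.* We order the items in four phases.

First, complete all columns other than $h$, one at a time, in a depth-first order of the column tree in which $h$ comes last. After $i$ columns are complete, $m(I)$ is the number of ones in the binary representation of $i$. This is at most $d-1$ for $i\le q-2$. While a column is in progress, the level is therefore at most $(d-1)c+b-1=\kappa+1-c\le\kappa$. At the end of the phase it is $dc$.

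Second, add $K_h$ and $\Pi_j$, which raises the level to $\beta$. Then add $D_h$ in an optimal order for $\Gamma_{j,h}$, as given by Lemma 1. The test reward of row $j$ for $v$ is collected as soon as the data items of $N_{\Gamma_{j,h}}[v]$ in column $h$ are present. So the level stays at most $\beta+k_0=\kappa$. At the end of this phase all rewards of row $j$ are collected, and $\operatorname{lev}_C=dc+2c+s$.

Third, open the other rows in a depth-first order of the row tree that starts with $j$. All rewards of a row are now collected as soon as it is open. Suppose $i\ge1$ rows are open and we are opening the next. The paths to these $i+1$ leaves form a tree with exactly $i$ branching nodes. Its other inner nodes all lie on the path to the newest leaf, and this path contains at least one branching node. Thus the tree has at most $i+d-1$ inner nodes, and
$$\operatorname{lev}_R\le c(i+d-1)+(i+1)(c+s)-i(2c+s)=dc+s.$$
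The total level is at most $2dc+2c+2s\le\beta$. At the end of the phase $\operatorname{lev}_R=-c$.

Finally, add $U_h$. During this phase $\operatorname{lev}_C\le dc+b-1=\kappa+1$, so the level is at most $\kappa+1-c\le\kappa$. □

*Claim 4.* If the height is at most $\kappa$, then $\mathbf{pw}(\Gamma_{j,h})\le k_0$ for some $j,h$.

*Proof.* Fix an ordering whose prefixes all have level at most $\kappa$. For a nonempty prefix $I$, let $I^-$ be the preceding prefix. Then
$$|I|-r(I^-)=\operatorname{lev}(I^-)+1\le\kappa+1=\beta+k_0+1. \tag{1}$$

Consider the longest prefix that has an incomplete column. It lacks exactly one item of one column, so by Claim 1 it has $\operatorname{lev}_C=dc+b-1=\kappa+1$. Hence $\operatorname{lev}_R$ is negative there, and by Claim 2 this prefix collects a final reward.

Let $I_1$ be the shortest prefix that contains all gate items and has an open row. Let $I_2$ be the shortest prefix that collects a final reward. Then $I_1\subseteq I_2$, and by the previous paragraph $I_2$ still has an incomplete column.

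Let $I$ be a prefix with $I_1\subseteq I\subseteq I_2$. Suppose it has $x\ge1$ incomplete columns and $o\ge1$ open rows. It contains all gate items, so Claim 1 gives
$$\operatorname{lev}_C(I)\ge 2cx+c(d-x+1).$$
It also contains at least $dc+o(c+s)$ row items. The prefix $I^-$ collects no final reward and at most $os$ test rewards, and its other rewards are also collected by $I$. Therefore
$$|I|-r(I^-)\ \ge\ 2cx+c(d-x+1)+dc+oc\ =\ \beta-s+(x+o-2)c.$$
If $x+o\ge3$, this is at least $\beta+2s$, contradicting (1). Hence $x=o=1$. Columns stay complete and rows stay open as the prefix grows. So the incomplete column $h$ and the open row $j$ are the same for all prefixes between $I_1$ and $I_2$.

For such a prefix $I$, let $\rho(I^-)$ be the number of test rewards collected by $I^-$. Counting the data items of column $h$ as well, we obtain
$$|I|-r(I^-)\ge\beta+|I\cap D_h|-\rho(I^-).$$
Together with (1), this gives
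$$|I\cap D_h|-\rho(I^-)\le k_0+1. \tag{2}$$

Identify $D_h$ with the vertex set of $\Gamma_{j,h}$, and consider the ordering induced on it. Let $Q$ be a proper prefix of this ordering and let $y$ be the next vertex. There are two cases.

- Suppose $y\in I_1$. Since $\rho(I_1^-)=0$, inequality (2) gives $|I_1\cap D_h|\le k_0+1$. Thus $|Q|\le k_0$.
- Otherwise, the prefix $I$ ending in $y$ lies between $I_1$ and $I_2$, because $I_2$ contains all data items. Only row $j$ is open, so $\rho(I^-)\le|\{v:N_{\Gamma_{j,h}}[v]\subseteq Q\}|$. Now apply (2) with $|I\cap D_h|=|Q|+1$.

In both cases $|Q|-|\{v:N_{\Gamma_{j,h}}[v]\subseteq Q\}|\le k_0$. For $Q=D_h$ this expression is zero. Lemma 1 yields $\mathbf{pw}(\Gamma_{j,h})\le k_0$. □

Claims 3 and 4 prove Part 1, and with it Lemma 5. □

## B Composing reward systems into a graph with a small vertex cover

*Proof of Lemma 6.* Let $n:=|Y|$, so that $|E_i|=n$ for every $i$. Write $r_i$ and $\operatorname{lev}_i$ for the reward count and the level in the $i$-th system. Set
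$$f:=\kappa+L+2,\qquad a:=f+1,\qquad g:=a+\kappa+1.$$
The graph $G$ is defined as follows.

- There is a clique $A=A_1\cup\dots\cup A_q$, where the sets $A_i$ are disjoint and have $g$ vertices each.
- There is a clique $R=Y\cup Z$, where $Z$ consists of $a$ new vertices. There are no edges between $A$ and $R$.
- For each $i$, every reward in $E_i$ becomes a vertex. It is adjacent to $A_i$, to $Z$, and to the items it requires.
- For each $i$, there is a set $F_i$ of $f$ vertices, each adjacent to all of $A_i\cup R$.

The vertices of the sets $E_i$ and $F_i$ form an independent set. So $A\cup R$ is a vertex cover, and its size $qg+n+a$ is as required. Put
$$w:=|A|+n+f,\qquad k:=w-1.$$

*Claim 5.* If the $i$-th system has height at most $\kappa$, then $\mathbf{pw}(G)\le k$.

*Proof.* Start with the bag $A\cup E_i\cup F_i$, which has size $w$. Replace $A_i$ by $Z$, obtaining a bag of size $w-\kappa-1$.

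Add the items one at a time in an optimal order for the $i$-th system. Before each addition, drop the vertices of $E_i$ whose required items are all present. When an item is added to the prefix $I$, the bag has size
$$w-\kappa-1+|I|+1-r_i(I)=w-\kappa+\operatorname{lev}_i(I)\le w.$$

Once all items are present, drop the rest of $E_i\cup F_i$. The bag is now $(A\setminus A_i)\cup R$ and has fewer than $w$ vertices. It contains the neighborhood of each remaining independent vertex, so these vertices can be added and dropped one at a time. □

For the converse, suppose $G$ has a tree decomposition with bags of size at most $w$. Both $A$ and $R$ are cliques. After attaching a leaf with bag $A$, we find a path of bags $X_0=A,X_1,\dots,X_m$ with $R\subseteq X_m$. We may assume that consecutive bags on this path differ in at most one vertex. Indeed, we can subdivide each tree edge, first removing and then adding vertices one at a time.

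Each vertex of $A$ occupies an initial segment of the path, and each vertex of $R$ a final segment. The change from $X_{t-1}$ to $X_t$ is *step $t$*. We say that a vertex of $A$ is *forgotten*, or a vertex of $R$ is *introduced*, at the step where it leaves or enters the bag.

*Claim 6.* An independent vertex with a neighbor in $A\setminus X_t$ and a neighbor in $R\setminus X_{t-1}$ belongs to both $X_{t-1}$ and $X_t$.

*Proof.* Remove the tree edge between these two bags. All bags containing the first neighbor lie on the side of $X_{t-1}$, and all bags containing the second lie on the side of $X_t$. The independent vertex shares a bag with each neighbor, so its subtree contains the removed edge. □

Let $T$ be the step at which the last vertex of $R$ is introduced. Claim 6 has the following consequence, which we use in all the estimates below. Suppose $t\le T$ and $A_i\not\subseteq X_t$. Then both $X_{t-1}$ and $X_t$ contain:

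- all of $F_i$;
- all of $E_i$, if $Z\not\subseteq X_{t-1}$;
- in any case, the $n-r_i(I)$ vertices of $E_i$ that are not collected by $I=Y\cap X_{t-1}$.

Since $|A\cup R|=|A|+n+a>w$, some vertex of $A$ is forgotten before step $T$. Let $t_1$ be the first step at which this happens, and let $A_i$ contain the forgotten vertex. We show that the $i$-th system has height at most $\kappa$.

*Claim 7.* The last vertex of $Z$ is introduced after step $t_1$.

*Proof.* Otherwise $X_{t_1-1}$ contains both $A$ and $Z$. With $I=Y\cap X_{t_1-1}$, its size is at least
$$|A|+a+|I|+f+n-r_i(I)=w+a+\operatorname{lev}_i(I)\ge w+a-L>w,$$
a contradiction. □

*Claim 8.* No vertex of $A\setminus A_i$ is forgotten before step $T$.

*Proof.* Suppose the first such vertex lies in $A_{i'}$ and is forgotten at step $t<T$. The bag $X_{t-1}$ contains $A\setminus A_i$, $F_i$, and $F_{i'}$.

If $Z\not\subseteq X_{t-1}$, the bag also contains $E_i$ and $E_{i'}$. Its size is then at least
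$$|A|-g+2f+2n=w+n-\kappa-2>w.$$
If $Z\subseteq X_{t-1}$, put $I=Y\cap X_{t-1}$. The size is then at least
$$|A|-g+2f+a+|I|+n-r_i(I)\ \ge\ w+f-\kappa-1-L\ =\ w+1.$$
Both cases are impossible. □

Order $Y$ by the steps at which its items are introduced. Let $t_2$ be the step at which the last vertex of $Z$ is introduced, so that $t_1<t_2\le T$. The bag $X_{t_2}$ contains $A\setminus A_i$, $Z$, $E_i$, and $F_i$. Together these have $w-\kappa-1$ vertices, so at most $\kappa+1$ items are introduced before step $t_2$.

Let $I$ be a proper prefix of the ordering of $Y$, and let the next item be introduced at step $t$. If $t<t_2$, then $\operatorname{lev}_i(I)\le|I|\le\kappa$. If $t>t_2$, then
$$w\ \ge\ |X_t|\ \ge\ |A|-g+a+f+(|I|+1)+n-r_i(I)\ =\ w-\kappa+\operatorname{lev}_i(I),$$
so again $\operatorname{lev}_i(I)\le\kappa$. The whole set $Y$ has level zero. Hence the $i$-th system has height at most $\kappa$, which completes the proof of Lemma 6. □
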